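\documentclass[11pt]{article}

\usepackage{cite}
\usepackage{booktabs}
\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\depth}{\mathrm{depth}}
\newcommand{\height}{\mathrm{height}}
\newcommand{\degr}{\mathrm{degree}}
\newcommand{\parent}{\mathrm{parent}}
\newcommand{\lca}{\mathrm{lca}}
\newcommand{\desc}{\mathrm{num\_descendants}}
\newcommand{\levelanc}{\mathrm{level\_ancestor}}
\newcommand{\childrank}{\mathrm{child\_rank}}
\newcommand{\childselect}{\mathrm{child\_select}}
\newcommand{\prerank}{\mathrm{pre\_rank}}
\newcommand{\preselect}{\mathrm{pre\_select}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\KK}{\mathcal{K}}

\begin{document}

\title{A simple representation of ordered trees\\ with a given degree distribution}
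\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\NN(\vec n)$ count the ordered trees on $n$ nodes that have $n_i$ nodes
with $i$ children for every $i$, where $\vec n=(n_0,\ldots,n_{n-1})$.
Tsur showed that for every constant $t$, such a tree can be stored in
$\log\NN(\vec n)+O(n/\log^t n)$ bits while supporting tree queries in constant
time. We give a simpler proof of this theorem.
We cut the tree at nodes chosen by their preorder ranks, so the pieces can be
exchanged for similar pieces without changing the decomposition.
One index for answering queries then serves all the levels of the recursion.
No succinct data structure is used as a black box.
\end{abstract}

\section{Introduction}

A succinct representation of a tree uses space close to the
information-theoretic minimum, and still allows fast navigation in the tree.
Starting with Jacobson~\cite{Jacobson89}, many representations of ordered trees
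with $2n+o(n)$ bits were found,
e.g.~\cite{MunroR01,BenoitDMRRR05,GearyRR06,FarzanM14}.
Navarro and Sadakane~\cite{NavarroS14} reduced the lower order term to
$O(n/\log^t n)$ for any constant $t$, keeping the query time constant.

Fewer bits may suffice when the degrees are taken into account.
If a tree with $n$ nodes has $n_i$ nodes with exactly $i$ children, then
$\vec n=(n_0,\ldots,n_{n-1})$ is called its \emph{degree distribution}.
We write $\NN(\vec n)$ for the number of ordered trees that share this
distribution. Jansson et al.~\cite{JanssonSS12} achieved
$\log\NN(\vec n)+O(n\log\log n/\log n)$ bits, and Farzan and
Munro~\cite{FarzanM14} obtained the same leading term by tree decomposition.
Tsur~\cite{Tsur18} combined this leading term with the lower order term of
Navarro and Sadakane.

\begin{theorem}[Tsur~\cite{Tsur18}]\label{thm:main}
For every constant $t$, an ordered tree $T$ with $n$ nodes and degree
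distribution $\vec n$ can be stored in $\log\NN(\vec n)+O(n/\log^t n)$ bits
so that each query of Table~\ref{tab:queries} takes constant time.
\end{theorem}

\begin{table}[ht]
\caption{The supported queries. These are all the queries listed
in~\cite{Tsur18}.\label{tab:queries}}
\medskip
\centering
\begin{tabular}{ll}
\toprule
Query & Answer \\
\midrule
$\depth(x)$ & Distance from the root to $x$. \\
$\height(x)$ & Largest distance from $x$ to a descendant. \\
$\desc(x)$ & How many proper descendants $x$ has. \\
$\degr(x)$ & How many children $x$ has. \\
$\parent(x)$, $\levelanc(x,i)$ & The node one edge, or $i$ edges, above $x$. \\
$\lca(x,y)$ & The deepest node that is an ancestor of $x$ and of $y$. \\
$\childrank(x)$ & Position of $x$ in the child list of its parent. \\
$\childselect(x,i)$ & The node at position $i$ in the child list of $x$. \\
$\prerank(x)$, $\preselect(i)$ & Conversion between nodes and preorder ranks. \\
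\bottomrule
\end{tabular}
\end{table}

In this paper we give a simpler proof of Theorem~\ref{thm:main}.
The model is the word RAM with words of $\Theta(\log n)$ bits (longer words can
simulate these), and the space bound includes all lookup tables.
A node is represented by its preorder rank, counted from~$0$, so $\prerank$ and
$\preselect$ are trivial.

We keep the plan of~\cite{Tsur18}: decompose the tree recursively for a constant
number of levels, summarize each piece by a short label that includes its
rounded entropy, and compress the hierarchy with the spill-over technique of
P\u{a}tra\c{s}cu~\cite{Patrascu08}.
This plan wastes space unless the decomposition is preserved when the pieces are
replaced by arbitrary pieces with the same labels.
Verifying this property is the longest step of~\cite{Tsur18}.
That paper uses the greedy decomposition of Farzan and Munro, adds several
statistics on subtree sizes to the labels, and follows both phases of the
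decomposition algorithm on two trees in parallel.

Our proof differs in three ways.
First, we cut at the nodes whose preorder ranks are multiples of a parameter,
and at their lowest common ancestors.
Replacing the pieces does not change these ranks, so the property takes one
paragraph to prove.
Second, we give one index that reduces a query on a tree to queries on its
pieces. It is stored for the top level and tabulated for all lower levels, so
each query is treated once.
Third, the entropy bound is applied only to the whole tree, and not to the
pieces.
The only data structures that we take from the literature are fusion trees and a
lowest common ancestor structure, both with linear space.
In particular, we need no aB-trees, rank-select structures or succinct weighted
ancestor structures.

The individual ingredients are not new.
Partitions into pieces with two boundary nodes are
standard~\cite{AlstrupHLT97,FarzanM14}, and closing a sample of nodes under
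lowest common ancestors is folklore.
The fact that a piece occupies two intervals of a traversal is used
in~\cite{Tsur18,HamadaCJKSS24}, and our formulas for the queries are of the kind
usual in tree covering~\cite{GearyRR06,FarzanM14}.
The rounded costs and the encoding of Section~\ref{sec:encoding}
follow~\cite{Patrascu08}; we include a direct proof of the version we need.
The search for an ancestor along heavy paths is
from~\cite{FarachM96,KopelowitzL07}.

Section~\ref{sec:decomposition} gives the decomposition,
Section~\ref{sec:encoding} encodes trees of polylogarithmic size, and
Section~\ref{sec:structure} builds the data structure and answers the queries.

\section{Tree decomposition}\label{sec:decomposition}

Fix the input tree $T$. We may assume that $t$ is a positive integer and that
$n$ is sufficiently large. All trees below have at most $n$ nodes.
Let $L=\lceil\log n\rceil^{t+2}$, and for $0\le i<n$ define
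\[
\pi_i=\frac{n_i+1/n}{n+1},\qquad
\cost(i)=\Big\lceil L\log\frac{1}{\pi_i}\Big\rceil .
\]
Note that $\sum_i\pi_i=1$ and $0\le\cost(i)=O(L\log n)$.

A \emph{pointed tree} is an ordered tree with at least two nodes, in which one
leaf is designated as the \emph{tip}.
The nodes other than the root and the tip are \emph{ordinary}.
The \emph{type} of a pointed tree is the tuple $(s,d,h,p,l,c)$, where
\begin{itemize}
\item $s$ is the number of edges, $d$ is the degree of the root, and $h$ is the
height of the root;
\item $p$ is the preorder rank of the tip, and $l$ is its depth;
\item $c$ is the sum of $\cost(\degr(x))$ over the ordinary nodes $x$.
\end{itemize}
Let $N(\tau)$ be the number of pointed trees of type $\tau$.

An \emph{outline} is a pointed tree $K$ in which every edge $e$ is labeled by a
type $\tau_e=(s_e,d_e,h_e,p_e,l_e,c_e)$.
We write $e=(u,v)$ when $u$ is the upper endpoint of $e$.
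A \emph{filling} of $K$ assigns to each edge $e$ a pointed tree $S_e$ of type
$\tau_e$, called a \emph{piece}.
We \emph{glue} a filling by replacing every edge $e=(u,v)$ with $S_e$,
identifying the root of $S_e$ with $u$ and its tip with $v$.
Pieces with a common root are placed in the left-to-right order of their edges.
The result is a pointed tree, whose tip is the tip of $K$.
We regard the nodes of $K$ as nodes of this tree.
The lowest common ancestor of two such nodes is the same as in $K$.

\begin{observation}\label{obs:outline}
All trees glued from an outline $K$ have the same type.
Each node of $K$ has the same degree, number of descendants, height, depth and
preorder rank in all of them.
\end{observation}
\begin{proof}
Let $e_i=(u,v_i)$, for $i=1,2,\ldots$, be the edges of $K$ leaving a node $u$,
from left to right. In a glued tree,
\begin{align*}
\degr(u)&=\textstyle\sum_i d_{e_i},\\
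\desc(u)&=\textstyle\sum_i\big(s_{e_i}+\desc(v_i)\big),\\
\height(u)&=\textstyle\max_i\max\big(h_{e_i},\,l_{e_i}+\height(v_i)\big),\\
\depth(v_i)&=\depth(u)+l_{e_i},\\
\prerank(v_i)&=\prerank(u)+p_{e_i}
 +\textstyle\sum_{j<i}\big(s_{e_j}+\desc(v_j)\big),
\end{align*}
where empty sums and maxima are $0$.
These equations determine the five values for every node of $K$, and hence the
first five components of the type.
The last component is $\sum_e c_e$ plus the sum of $\cost(\degr(v))$ over the
ordinary nodes $v$ of $K$.
\end{proof}

\begin{lemma}\label{lem:decomposition}
For every integer $\ell\ge1$ there is a map $D_\ell$ that takes a pointed tree
$S$ with $m$ nodes to an outline $K$ and a filling of $K$ whose gluing is $S$,
with the following properties.
\begin{enumerate}
\item $K$ has $O(m/\ell+1)$ edges, and every piece has at most $2\ell$ nodes.
\item If $S'$ is glued from any filling of $K$, then $D_\ell(S')$ consists of $K$
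and that filling.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Sample} the tip and all nodes whose preorder ranks are multiples of $\ell$.
The root is among them.
\emph{Mark} the sampled nodes and the lowest common ancestors of all pairs of
sampled nodes.
This at most doubles the number of nodes, and the set of marked nodes is closed
under lowest common ancestors.
Call a node \emph{occupied} if its subtree contains a marked node.
For every marked node $u$ we create pieces of two kinds, all with root $u$.
\begin{enumerate}
\item[(a)] Let $x$ be an occupied child of $u$.
The lowest common ancestor $v$ of the marked nodes in the subtree of $x$ is
marked.
Take $u$ and the subtree of $x$, without the proper descendants of $v$.
The tip is $v$.
\item[(b)] For every maximal run of consecutive unoccupied children of $u$, take
$u$ and the subtrees of these children.
The tip is the last node of this piece in preorder.
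\end{enumerate}
The pieces partition the edges of $S$.
Let $K$ have an edge from the root of each piece to its tip, labeled by the type
of the piece. The order of the edges and the tip of $K$ are inherited from $S$.
Gluing the pieces gives $S$.

There is one piece of kind~(a) for each marked node other than the root.
At each marked node, the pieces of kind~(b) outnumber those of kind~(a) by at
most one. So there are $O(m/\ell+1)$ pieces.
The ordinary nodes of a piece are unmarked, and they form at most two intervals
in the preorder of $S$.
An interval without a multiple of $\ell$ has at most $\ell-1$ elements.
This proves part~1.

For part~2, note that $S'$ has $m$ nodes, and the nodes of $K$ have the same
preorder ranks in $S'$ as in $S$ (Observation~\ref{obs:outline}).
All the sampled nodes of $S$ are nodes of $K$, so exactly the same nodes are
sampled in $S'$.
Their lowest common ancestors are determined by $K$, so the same nodes are
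marked.
Now consider an edge $e=(u,v)$ of $K$ and its new piece $S'_e$.
If $e$ came from rule~(a), then $d_e=1$ and $v$ is marked.
So $S'_e$ contains a single child of $u$, and $v$ is the highest marked node in
the subtree of this child. Thus rule~(a) produces $S'_e$.
If $e$ came from rule~(b), then $v$ is an unmarked leaf of $K$, and the edges of
$K$ immediately to the left and right of $e$ at $u$, if present, came from
rule~(a).
So the children of $u$ in $S'_e$ form a maximal run of unoccupied children.
Moreover $p_e=s_e$, so $v$ is the last node of $S'_e$.
Thus rule~(b) produces $S'_e$.
\end{proof}

By part~2, distinct fillings of $K$ give distinct trees, and exactly
$\prod_{e\in K}N(\tau_e)$ trees get the outline $K$ under $D_\ell$.

\section{Encoding small trees}\label{sec:encoding}

A pointed tree, or its type, is \emph{small} if the tree has at most $2L$ nodes.
Let $B=\lceil\log^{1/3}n\rceil$.
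We decompose a small tree with $m\ge3$ nodes by $D_\ell$ with
$\ell=\lceil m/B\rceil$, and call the results \emph{its outline} and \emph{its
pieces}.
There are $O(B)$ pieces, each with at most $\max(2,4m/B)<m$ nodes.
In particular, there are at least two pieces.
Repeating the decomposition reaches single edges after
$O(\log L/\log B)=O(1)$ levels.

For a small type $\tau$ with at least two edges, let $\KK(\tau)$ be the set of
outlines of trees of type $\tau$.
Since $\tau$ determines $\ell$, Observation~\ref{obs:outline} and
Lemma~\ref{lem:decomposition} give
\begin{equation}\label{eq:count}
N(\tau)=\sum_{K\in\KK(\tau)}\ \prod_{e\in K}N(\tau_e).
\end{equation}
A small type can be written with $O(\log\log n)$ bits, so the outline of a small
tree can be written with $O(B\log\log n)$ bits.
Let $Z=2^{O(B\log\log n)}=n^{o(1)}$ be the total number of these outlines, and
define
\[
r=\lceil\log(2LZ)\rceil=O(B\log\log n),\qquad
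M(\tau)=\max\big(0,\lfloor\log N(\tau)\rfloor-r\big).
\]
We encode a small tree of type $\tau$ by a \emph{string} of $M(\tau)$ bits and an
integer called the \emph{spill}.
A \emph{handle} of the tree consists of its type, its spill, and the address of
its string.

\begin{lemma}\label{lem:encoding}
There is such an encoding in which all spills are less than $2^{r+3}$, so a
handle takes $O(1)$ words.
Given a handle of a small tree with at least three nodes, its outline and a
handle of any specified piece can be computed in constant time, using tables of
$n^{o(1)}$ bits.
\end{lemma}
\begin{proof}
We define an integer $R(\tau)$, and an encoding with spills in
$\{0,\ldots,R(\tau)-1\}$, by induction on the number of edges.
The tree with one edge has the empty string and the spill $0$, and $R(\tau)=1$.

Let $\tau$ have $s\ge2$ edges. For $K\in\KK(\tau)$ put
\[
R_K=\prod_{e\in K}R(\tau_e),\qquad g_K=M(\tau)-\sum_{e\in K}M(\tau_e).
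\]
We have $g_K\ge0$. This is clear if all $M(\tau_e)$ are $0$, and otherwise
by~\eqref{eq:count},
\[
\sum_e M(\tau_e)\le\sum_e\lfloor\log N(\tau_e)\rfloor-r
\le\lfloor\log N(\tau)\rfloor-r\le M(\tau).
\]
Number from $0$ all the pairs $(K,j)$ with $K\in\KK(\tau)$ and
$0\le j<\lceil R_K/2^{g_K}\rceil$, and let $R(\tau)$ be the number of these
pairs.
To encode a tree with outline $K$, view the spills of its pieces as the digits
of a mixed-radix number $q<R_K$.
The string of the tree is the concatenation of the strings of the pieces,
followed by a field of $g_K$ bits that holds $q\bmod 2^{g_K}$.
The spill of the tree is the number of the pair $(K,\lfloor q/2^{g_K}\rfloor)$.

To bound the spills, let $\varepsilon=1/(2L)$. We show by induction that
\begin{equation}\label{eq:spill}
R(\tau)\,2^{M(\tau)}\le(1+\varepsilon)^{s-1}N(\tau).
\end{equation}
For $s=1$ both sides are $1$. For $s\ge2$, every $K\in\KK(\tau)$ has at least two
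edges and $\sum_e s_e=s$, so
\[
\frac{R_K}{2^{g_K}}\,2^{M(\tau)}=\prod_{e\in K}R(\tau_e)\,2^{M(\tau_e)}
\le(1+\varepsilon)^{s-2}\prod_{e\in K}N(\tau_e).
\]
If $M(\tau)=0$ then $g_K=0$, and $R_K/2^{g_K}$ is an integer.
Otherwise, rounding $R_K/2^{g_K}$ up increases the left side by at most
$2^{M(\tau)}\le N(\tau)/2^r\le\varepsilon N(\tau)/Z$.
Summing over the at most $Z$ outlines and using~\eqref{eq:count}, we get
$R(\tau)2^{M(\tau)}\le((1+\varepsilon)^{s-2}+\varepsilon)N(\tau)$, which
implies~\eqref{eq:spill}.
Since $s<2L$ we have $(1+\varepsilon)^{s-1}<4$.
Also $2^{M(\tau)}>N(\tau)/2^{r+1}$. Hence $R(\tau)<2^{r+3}$.

To decode, look up the pair $(K,j)$ in a table indexed by the type and the
spill.
A second table, indexed by $K$, gives $g_K$ and the offset of the last field.
It also gives, for each edge, its type, the radix and place value of its digit
in $q$, and the offset of its string.
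Both tables have $n^{o(1)}$ bits.
Now $q$ is $j2^{g_K}$ plus the value of the last field.
As $q$ has $O(Br)=o(\log n)$ bits, it is computed in constant time (if the field
is longer than a word, then $j=0$ and only its lowest word needs to be read).
The spill of a piece is extracted from $q$ by two divisions.
\end{proof}

\section{The data structure}\label{sec:structure}

Make $T$ a pointed tree by taking its last leaf as the tip, and let $\tau_T$ be
its type.

\begin{lemma}\label{lem:entropy}
$\log N(\tau_T)\le\log\NN(\vec n)+O(n/L)$.
\end{lemma}
\begin{proof}
Let $c$ be the last component of $\tau_T$.
An ordered tree is determined by its degrees in preorder, and the type gives the
degree of the root and the position of the tip.
So a tree of type $\tau_T$ is determined by the sequence $i_1,\ldots,i_{n-2}$ of
the degrees of its ordinary nodes.
Each such sequence satisfies $\prod_j\pi_{i_j}\ge2^{-c/L}$, and the sum of
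$\prod_j\pi_{i_j}$ over all sequences in $\{0,\ldots,n-1\}^{n-2}$ is~$1$.
Therefore
\[
\log N(\tau_T)\le\frac cL
\le\sum_{i\colon n_i>0}n_i\Big(\log\frac{n+1}{n_i}+\frac1L\Big)
=\sum_{i\colon n_i>0}n_i\log\frac{n}{n_i}+O(n/L).
\]
It is known that $\NN(\vec n)=(n-1)!/\prod_i n_i!$
\cite[Theorem~5.3.10]{Stanley99}.
Since $\sum_i i\,n_i=n-1$, only $O(\sqrt n)$ of the $n_i$ are nonzero.
By Stirling's formula, the last sum is thus
$\log\NN(\vec n)+O(\sqrt n\log n)$.
\end{proof}

The queries are handled by the following lemma, which is proved at the end of
the section.

\begin{lemma}\label{lem:index}
Let $K$ be an outline with $k$ edges, all labeled by small types.
There is a structure of $O(k\log n)$ words, called the \emph{index} of $K$ and
depending only on $K$, with which a query on any tree glued from $K$ is answered
in constant time plus $O(1)$ queries on its pieces.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
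Apply $D_L$ to $T$. This gives an outline $K_T$ with $O(n/L)$ edges, and the
pieces are small. We store the following components.
\begin{itemize}
\item The strings of the pieces, one after the other.
\item A handle for each piece, and the index of $K_T$.
\item The tables of Lemma~\ref{lem:encoding}, and a table that holds the index
of each of the $Z$ outlines of small trees.
\end{itemize}
Distinct fillings of $K_T$ give distinct trees of type $\tau_T$.
Hence, by Lemma~\ref{lem:entropy}, the length of the first component is
\[
\sum_{e\in K_T}M(\tau_e)\le\log\prod_{e\in K_T}N(\tau_e)\le\log N(\tau_T)
\le\log\NN(\vec n)+O(n/L).
\]
The second component takes $O((n/L)\log^2n)=O(n/\log^t n)$ bits, and the third
takes $n^{o(1)}$ bits.

The index of $K_T$ reduces a query on $T$ to $O(1)$ queries on small trees whose
handles are stored.
A query on a tree with one edge is trivial.
For any other small tree, we decode its outline by Lemma~\ref{lem:encoding}, use
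the index of this outline, and recurse on $O(1)$ pieces, whose handles are again
given by Lemma~\ref{lem:encoding}.
The recursion has constant depth and constant branching, so the query takes
constant time.
\end{proof}

It remains to construct the index. We use two known results.
A tree with $k$ edges has a structure of $O(k)$ words that answers $\lca$
queries in constant time~\cite{HarelT84}.
A set of $a$ word-size integers can be stored in a fusion tree of $O(a)$ words,
which finds the predecessor of a given integer, and its rank in the set, in
$O(1+\log a/\log\log n)$ time~\cite{FredmanW93,PatrascuT14}.
This time is constant when $a$ is polylogarithmic in $n$.

Call a set of integers \emph{dense} if consecutive elements differ by at most
$2L$.
A dense set of any size $a$ also supports predecessor search in constant time
and $O(a)$ words.
Indeed, its range splits into $O(a)$ intervals of length $2L$, and for each
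interval we keep a fusion tree on the elements in the interval and the last
element before it.

\begin{proof}[Proof of Lemma~\ref{lem:index}]
Let $S$ be glued from $K$, with pieces $S_e$.
The index holds $K$, an $\lca$ structure for $K$, and the five values of
Observation~\ref{obs:outline} for every node of $K$.
For each edge $e=(u,v)$ it holds the sum $a_e$ of $d_f$ over the edges $f$ that
leave $u$ to the left of $e$.
It also holds the predecessor structures described below.

Let $e=(u,v)$. The node of rank $j\ge1$ in $S_e$ has rank $\prerank(v)-p_e+j$ in
$S$ if $j\le p_e$, and this rank is larger by $\desc(v)$ if $j>p_e$.
So the non-root nodes of $S_e$ form at most two intervals of ranks in $S$, which
depend only on $K$.
These intervals, over all $e$, partition the non-root nodes of $S$, and their
left endpoints form a dense set.
By a predecessor search in this set we find, for a non-root node $x$ of $S$, the
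unique edge $e(x)$ whose piece has $x$ as a non-root node, and the rank of $x$
in that piece.
Thus we can convert ranks in both directions in constant time.
A subscript $e$ will denote a query on $S_e$, including these conversions.

For the root of $S$, the query $\childselect$ is treated below and the other
queries are trivial or have stored answers.
Otherwise, let $x$ be the queried node and let $e=e(x)=(u,v)$.
Note that $x$ is a node of $K$ if and only if $x=v$.

\paragraph{Depth, parent and child rank.}
We have $\depth(x)=\depth(u)+\depth_e(x)$ and $\parent(x)=\parent_e(x)$.
The value of $\childrank(x)$ is $\childrank_e(x)$, plus $a_e$ if the parent of
$x$ is $u$.

\paragraph{Degree, descendants and height.}
If $x=v$, the answers are stored. Otherwise $\degr(x)=\degr_e(x)$.
If $\lca_e(x,v)\ne x$, the subtree of $x$ lies in $S_e$, and the other two
queries are answered there as well. If $\lca_e(x,v)=x$, then
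\begin{align*}
\desc(x)&=\desc_e(x)+\desc(v),\\
\height(x)&=\max\big(\height_e(x),\ \depth(v)-\depth(x)+\height(v)\big).
\end{align*}

\paragraph{Child select.}
If $x$ is not a node of $K$, return $\childselect_e(x,i)$.
For a node $x$ of $K$, including the root, the numbers $a_f$ of the edges $f$
leaving $x$ form a dense set.
Find the last such edge with $a_f<i$, and return $\childselect_f(x,i-a_f)$.

\paragraph{Lowest common ancestor.}
If $y$ is the root, return it. Otherwise let $e(y)=(u',v')$.
If $e(y)=e$, return $\lca_e(x,y)$.
If $e(y)\ne e$, compute the lowest common ancestor $z$ of $v$ and $v'$ in $K$.
If $z=v$, then $y$ is a proper descendant of $v$ and $x$ is not, so the answer is
$\lca_e(x,v)$. The case $z=v'$ is symmetric.
In the remaining case, $x$ and $y$ descend from children of $z$ that lie in
different pieces, and the answer is $z$.

\paragraph{Level ancestor.}
All depths here are depths in $S$. Let $\delta=\depth(x)-i$.
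If $\delta\ge\depth(u)$, return $\levelanc_e(x,i)$.
Otherwise, find the edge $f=(u',v')$ on the route from the root of $K$ to $u$
that satisfies $\depth(u')\le\delta<\depth(v')$, and return
$\levelanc_f(v',\depth(v')-\delta)$.

To find $f$, partition the edges of $K$ into downward paths, by continuing each
edge that enters a non-leaf node to a child with the largest subtree in $K$.
Switching to another path at least halves the size of the subtree.
So the route from the root to a node consists of prefixes of $O(\log n)$ paths.
For each node of $K$, we store these paths in a fusion tree, keyed by the depths
at which they start. This takes $O(k\log n)$ words in total.
For each path we store the depths of the upper endpoints of its edges, which
form a dense set.
A predecessor search for $\delta$ in the fusion tree of $u$ finds the path that
contains $f$, and a second search in this path finds $f$.

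\medskip
The dense sets used in this proof have $O(k)$ elements altogether, so the index
takes $O(k\log n)$ words.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AlstrupHLT97}
S.~Alstrup, J.~Holm, K.~de~Lichtenberg, and M.~Thorup.
Minimizing diameters of dynamic trees.
In \emph{Proc.\ ICALP}, pages 270--280, 1997.

\bibitem{BenoitDMRRR05}
D.~Benoit, E.~D. Demaine, J.~I. Munro, R.~Raman, V.~Raman, and S.~S. Rao.
Representing trees of higher degree.
\emph{Algorithmica}, 43(4):275--292, 2005.

\bibitem{FarachM96}
M.~Farach and S.~Muthukrishnan.
Perfect hashing for strings: formalization and algorithms.
In \emph{Proc.\ CPM}, pages 130--140, 1996.

\bibitem{FarzanM14}
A.~Farzan and J.~I. Munro.
A uniform paradigm to succinctly encode various families of trees.
\emph{Algorithmica}, 68(1):16--40, 2014.

\bibitem{FredmanW93}
M.~L. Fredman and D.~E. Willard.
Surpassing the information theoretic bound with fusion trees.
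\emph{J. Comput. Syst. Sci.}, 47(3):424--436, 1993.

\bibitem{GearyRR06}
R.~F. Geary, R.~Raman, and V.~Raman.
Succinct ordinal trees with level-ancestor queries.
\emph{ACM Trans. Algorithms}, 2(4):510--534, 2006.

\bibitem{HamadaCJKSS24}
K.~Hamada, S.~Chakraborty, S.~Jo, T.~Koriyama, K.~Sadakane, and S.~R. Satti.
A simple representation of tree covering utilizing balanced parentheses and
efficient implementation of average-case optimal RMQs.
In \emph{Proc.\ ESA}, 2024. arXiv:2407.00573.

\bibitem{HarelT84}
D.~Harel and R.~E. Tarjan.
Fast algorithms for finding nearest common ancestors.
\emph{SIAM J. Comput.}, 13(2):338--355, 1984.

\bibitem{Jacobson89}
G.~Jacobson.
Space-efficient static trees and graphs.
In \emph{Proc.\ FOCS}, pages 549--554, 1989.

\bibitem{JanssonSS12}
J.~Jansson, K.~Sadakane, and W.-K. Sung.
Ultra-succinct representation of ordered trees with applications.
\emph{J. Comput. Syst. Sci.}, 78(2):619--631, 2012.

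\bibitem{KopelowitzL07}
T.~Kopelowitz and M.~Lewenstein.
Dynamic weighted ancestors.
In \emph{Proc.\ SODA}, pages 565--574, 2007.

\bibitem{MunroR01}
J.~I. Munro and V.~Raman.
Succinct representation of balanced parentheses and static trees.
\emph{SIAM J. Comput.}, 31(3):762--776, 2001.

\bibitem{NavarroS14}
G.~Navarro and K.~Sadakane.
Fully functional static and dynamic succinct trees.
\emph{ACM Trans. Algorithms}, 10(3), 2014.

\bibitem{Patrascu08}
M.~P\u{a}tra\c{s}cu.
Succincter.
In \emph{Proc.\ FOCS}, pages 305--313, 2008.

\bibitem{PatrascuT14}
M.~P\u{a}tra\c{s}cu and M.~Thorup.
Dynamic integer sets with optimal rank, select, and predecessor search.
In \emph{Proc.\ FOCS}, pages 166--175, 2014.

\bibitem{Stanley99}
R.~P. Stanley.
\emph{Enumerative Combinatorics, Volume 2}.
Cambridge University Press, 1999.

\bibitem{Tsur18}
D.~Tsur.
Representation of ordered trees with a given degree distribution.
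arXiv:1807.00371, 2018.

\end{thebibliography}

\end{document}
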